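\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\parag}[1]{\medskip\noindent{\bf #1}}

\title{\bf Maximum Entropy Distributions:\\ Exact Bit Complexity and the Optimal Stability Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

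\begin{document}
\maketitle

\begin{abstract}
A maximum entropy distribution on a finite set $\cF\subseteq\R^m$ is stored through a near-optimal solution of a dual convex program, and the length of that solution governs the number of bits needed. {\em What is the smallest radius that contains an $\eps$-optimal dual solution for every marginal vector?} Straszak and Vishnoi bounded this radius by the facet complexity of $\conv(\cF)$, and B\"urgisser, Li, Nieuwboer and Walter bounded it by the facet gap. We determine it exactly, for every support, prior, norm and accuracy, by a formula over the faces of $\conv(\cF)$. The formula gives the bound $\Phi^{-1}\log(\beta/\eps)$, where $1/\beta$ is the smallest prior probability and $\Phi$ is the facial distance of $\cF$, a condition number from the theory of Frank--Wolfe methods. This bound implies both earlier ones, can be smaller by a factor of order $m$, and has the optimal coefficient on every instance. We also settle the question of Straszak and Vishnoi on whether their square-root stability bound can be made linear. It cannot, even for facet complexity one and the uniform prior. It can when the prior is given by a real stable polynomial, and then the Lipschitz constant is at most $2m$.
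\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

This paper concerns the size of the parameters of a maximum entropy (max-entropy) distribution. Fix a finite set $\cF\subseteq\R^m$ with at least two points and a prior $p:\cF\to\R_{>0}$, and let $P:=\conv(\cF)$. For a marginal vector $\theta\in P$, the max-entropy distribution $q^\theta$ is the unique solution of
\begin{equation}\label{eq:primal}
g(\theta):=\max\Big\{H(q):\ q\ge0,\ \sum_{\alpha\in\cF}q_\alpha=1,\ \sum_{\alpha\in\cF}q_\alpha\alpha=\theta\Big\},
\qquad H(q):=\sum_{\alpha\in\cF}q_\alpha\log\frac{p_\alpha}{q_\alpha}.
\end{equation}
Typical supports, such as the spanning trees of a graph, are exponentially large. One therefore works with the dual program, which has $m$ variables:
\begin{equation}\label{eq:dual}
g(\theta)=\inf_{y\in\R^m}h_\theta(y),\qquad h_\theta(y):=\log\sum_{\alpha\in\cF}p_\alpha e^{\ip{\alpha-\theta,y}}.
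\end{equation}
A vector $y$ describes the distribution $q^y_\alpha\propto p_\alpha e^{\ip{\alpha,y}}$, and its optimality gap $h_\theta(y)-g(\theta)$ equals the divergence $\KL(q^\theta,q^y)$. Counting and sampling procedures receive the weights $e^{y_i}$, whose bit lengths grow linearly with $|y_i|$. So, for a norm $\norm{\cdot}$ on $\R^m$, the quantity of interest is
\[
R_\eps:=\inf\big\{R\ge0:\ \forall\,\theta\in P\ \ \exists\,y\ \text{ with }\ \norm y\le R\ \text{ and }\ h_\theta(y)\le g(\theta)+\eps\big\}.
\]
We measure the prior by $L_p:=\max_\alpha|\log p_\alpha|$ or by $\beta:=\sum_\alpha p_\alpha/\min_\alpha p_\alpha$. They satisfy $\log\beta\le\log|\cF|+2L_p$.

\paragraph{Bit complexity.}
Singh and Vishnoi \cite{SinghV14} bounded the dual optimum for marginals that stay away from the boundary of $P$. The main theorem of Straszak and Vishnoi \cite[Theorem 4.1]{SV19} covers all marginals. Suppose that $\cF\subseteq\Z^m$ and that $P$ has {\em unary facet complexity} at most $M$, that is, $P$ is cut out of its affine hull by inequalities with normals in $\{-M,\dots,M\}^m$. Then, in the Euclidean norm,
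\begin{equation}\label{eq:SV}
R_\eps=O\big(m^{3/2}M\,(L_p+\log|\cF|+\log(m/\eps))\big).
\end{equation}
This theorem remains in regular use; see \cite{ANN26,LZ26} for recent examples. The strongest general bound we know of is due to B\"urgisser, Li, Nieuwboer and Walter \cite[Theorem 2.4]{BLNW20}. Let the {\em facet gap} $\varphi$ be the least distance from a point of $\cF$ to the affine hull of a facet that does not contain it. Then
\begin{equation}\label{eq:BLNW}
R_\eps\le\frac{\dim P}{\varphi}\,\log\frac{2\beta}{\eps},
\end{equation}
and $1/\varphi\le\sqrt m\,M$ for integer supports. Lower bounds have been proved for specially constructed supports: a flat lattice polytope in \cite{SV19}, three points on a line in \cite{BLNW20}, and a Boolean support from array scaling in the work of Franks and Reichenbach \cite{FR21}.

We replace these estimates with an identity. It expresses $R_\eps$ through the entropy that one gains by leaving a face of $P$ and the distance that one travels to do so. It requires neither integrality nor any assumption on the facets, and it identifies the geometric parameter that decides whether a given family of supports has polynomial bit complexity.

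\paragraph{Stability.}
Straszak and Vishnoi deduced from \eqref{eq:SV} that moving $\theta$ by $\delta$ moves $q^\theta$ by at most $\poly(m,\log\frac1\delta)\sqrt\delta$ in total variation, when the other parameters are polynomially bounded. They asked whether $\sqrt\delta$ can be replaced by $\delta$. We show that in general no exponent above $1/2$ is possible. We also show that the linear bound does hold for real stable priors, which include those arising from spanning trees, matrix scaling and rank-one Brascamp--Lieb constants.

\section{Our results}\label{sec:results}

Dual vectors are measured in an arbitrary norm $\norm\cdot$, and marginals in its dual norm $\norm\cdot_*$. A face of $P$ is {\em proper} if it is neither empty nor $P$. For nonempty $A\subseteq\cF$ and $\theta\in\conv(A)$, let $g_A(\theta)$ be the value of \eqref{eq:primal} over distributions supported in $A$.

\subsection{The exact bit complexity}

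\begin{definition}[Splits and facial distance]
A {\bf split} is a triple $(G,u,v)$ in which $G$ is a proper face of $P$, $u\in G$ and $v\in\conv(\cF\setminus G)$. Its {\bf length} is $\norm{u-v}_*$ and its {\bf gain} is
\[
D(G,u,v):=g_{\cF\setminus G}(v)-g(u).
\]
The {\bf facial distance} $\Phi$ of $\cF$ is the least length of a split.
\end{definition}

A face $G$ is disjoint from $\conv(\cF\setminus G)$, so $\Phi>0$. The facial distance was introduced, for the Euclidean norm, by Pe\~na and Rodr\'iguez \cite{PR19}. They showed that it equals the pyramidal width of Lacoste-Julien and Jaggi \cite{LJ15}.

\begin{theorem}[Exact bit complexity; see also Theorem~\ref{thm:gap}]\label{thm:exact}
For every support $\cF$, prior $p$, norm $\norm\cdot$ and $\eps>0$,
\[
R_\eps=\max_{(G,u,v)}\ \frac{\big(D(G,u,v)+\log\frac1{e^\eps-1}\big)_+}{\norm{u-v}_*},
\]
where the maximum is over all splits and $x_+:=\max(x,0)$. The infimum defining $R_\eps$ is attained.
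\end{theorem}

We do not claim that this maximum can be evaluated efficiently. However, each split certifies a lower bound, and even the crudest estimate of the gain improves on \eqref{eq:SV} and \eqref{eq:BLNW}.

\begin{theorem}[Two-sided bound]\label{thm:facial}
For every $\cF$, $p$, $\norm\cdot$ and $\eps\in(0,1]$,
\begin{equation}\label{eq:twosided}
\frac1\Phi\log\frac1{2\beta\eps}\ \le\ R_\eps\ \le\ \frac1\Phi\log\frac\beta\eps .
\end{equation}
Furthermore:
\begin{enumerate}[noitemsep]
\item For every $\cF$ and $L\ge\log|\cF|$, some prior with $L_p=L$ has $R_\eps\ge\Phi^{-1}(L+\log\frac1{2\eps})$.
\item In the Euclidean norm, $1/\Phi\le\dim(P)/\varphi$. For integer supports this is at most $m^{3/2}M$.
\end{enumerate}
\end{theorem}

Thus $R_\eps/\log\frac1\eps\to1/\Phi$ as $\eps\to0$ on every instance. The ratio already lies between $\frac1{2\Phi}$ and $\frac5{4\Phi}$ when $\eps\le\beta^{-4}$. In particular, a family of instances with $\log\beta\le\poly(m)$ satisfies $R_\eps\le\poly(m,\log\frac1\eps)$ {\em if and only if} $1/\Phi\le\poly(m)$.

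Appendix~\ref{sec:examples} compares the bounds on examples. The upper bound in \eqref{eq:twosided} can beat \eqref{eq:BLNW} by a factor $m/2$, and the exact value can beat it by an arbitrarily large factor. We also show there that the coefficient $m^{3/2}M$ in \eqref{eq:SV} is optimal as a function of $m$ and $M$. A better coefficient therefore requires a finer parameter.

\subsection{The optimal stability exponent}

\begin{theorem}[General stability]\label{thm:stab}
Let $\theta_1,\theta_2\in P$ and $\delta:=\norm{\theta_1-\theta_2}_*$. Then $\norm{q^{\theta_1}-q^{\theta_2}}_1^2\le8\eps+4R_\eps\delta$ for every $\eps>0$. In particular, if $t:=\delta/\Phi\in(0,1]$, then
\[
\norm{q^{\theta_1}-q^{\theta_2}}_1\le2\sqrt{t\,\big(2+\log(\beta/t)\big)}.
\]
\end{theorem}

This is the stability bound of \cite{SV19} with $1/\Phi$ in place of $m^{3/2}M$ and with no dependence on the diameter of $\cF$. The next theorem shows that the square root is necessary.

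\begin{theorem}[Stability lower bound]\label{thm:stablower}
For every $m\ge3$ there are a set $\cF\subseteq\{-4m,\dots,4m\}^m$ of $4m-3$ points, whose convex hull has unary facet complexity $1$, and marginals $\theta_1,\theta_2\in P$ with $\delta:=\norm{\theta_1-\theta_2}_1=2^{-\Theta(m)}$, such that for $p\equiv1$
\[
\norm{q^{\theta_1}-q^{\theta_2}}_1\ge\frac1{50}\sqrt{\frac\delta m}.
\]
Hence no bound of the form $\poly(m,\log\frac1\delta)\,\delta^{a}$ with a constant $a>1/2$ holds for all such supports.
\end{theorem}

A real polynomial is {\em real stable} if it does not vanish when all its variables have positive imaginary part.

\begin{theorem}[Lipschitz stability for real stable priors]\label{thm:lip}
Suppose that $\cF\subseteq\N^m$ and that $f(x):=\sum_{\alpha\in\cF}p_\alpha x^\alpha$ is real stable. Then for all $\theta_1,\theta_2\in P$,
\[
\norm{q^{\theta_1}-q^{\theta_2}}_1\le2m\,\norm{\theta_1-\theta_2}_1 .
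\]
If $f$ is homogeneous, $2m$ can be replaced by $m-1$.
\end{theorem}

The constant depends neither on the degree of $f$ nor on its coefficients.

\subsection{Bit complexity over combinatorial supports}

Our results hold in any norm, so we can work directly with $\norm y_\infty$, which controls the bit length of each weight.

\begin{theorem}[Combinatorial supports]\label{thm:comb}
Let $\norm\cdot=\norm\cdot_\infty$ and $\eps\in(0,1]$.
\begin{enumerate}
\item If $\cF\subseteq\{0,1\}^m$ and $P$ is the intersection of $[0,1]^m$ with an affine subspace, as for bipartite perfect matchings, then $R_\eps\le\log(\beta/\eps)$.
\item If $\cF$ consists of the perfect matchings of a graph on $n$ vertices, then $R_\eps\le n\log(\beta/\eps)$.
\item If $\cF\subseteq\N^m$ and $P$ is the base polytope of an integral polymatroid of rank $n$, then $R_\eps\le\frac n2\log(\beta/\eps)$.
\item If $\cF$ consists of the bases of a matroid of rank $n$ on $m$ elements, and $p_T\le e^\ell p_{T'}$ whenever the bases $T,T'$ differ by one exchange, then
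\[
R_\eps\le(n+1)\Big(\ell+\log\frac{2n^3m}\eps\Big).
\]
\end{enumerate}
\end{theorem}

The last bound has no $\log|\cF|$ term. Consider, for example, the spanning trees of the complete graph $K_N$ with the uniform prior and $\eps=1/\poly(N)$. Part~4 gives Euclidean radius $O(N^2\log N)$, whereas \eqref{eq:SV} gives $O(N^4\log N)$.

\section{Technical overview}\label{sec:overview}

\parag{Theorem~\ref{thm:exact} -- previous work.}
The proofs of \eqref{eq:SV} and \eqref{eq:BLNW} take an arbitrary $\theta$, write a near-optimal dual vector as a nonnegative combination of facet normals, and truncate the coefficients. This loses in two places. The triangle inequality charges separately for each of up to $m$ normals, and the truncation level comes from a union bound over all of $\cF$. We do not construct a short vector at all. We fix a radius $R$ and study the marginal for which the ball of radius $R$ performs worst.

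The model for this approach comes from a different problem, posed by Ay \cite{Ay02}: find the distribution farthest in divergence from a full exponential family. Ay and Mat\'u\v s \cite{Ay02,Matus07} showed that a maximizer is a conditional distribution of its own projection onto the family. Rauh \cite{Rauh11} used this to write the maximal divergence as $\log(1+e^{H(q_-)-H(q_+)})$ for two distributions with disjoint supports and equal means. We adapt both ideas. In our problem the target lies in the closure of the family, and the approximating set is a ball of parameters. As a result the support of the maximizer is a face, the two means differ, and their distance enters the formula with coefficient $R$.

\parag{Theorem~\ref{thm:exact} -- proof overview.}
For the lower bound, we separate the sum in $h_u(y)$ into the terms on a face and the remaining terms, and apply the Gibbs variational inequality to each part. For the upper bound, let $u$ be a worst marginal, $y$ its best dual vector in the ball, and $G$ the smallest face containing $u$. There are three steps.
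\begin{enumerate}[noitemsep,label=(\alph*)]
\item Since $u$ is worst among nearby points of $G$, the distribution $q^u$ is $q^y$ conditioned on $G$.
\item Let $v$ be the mean of $q^y$ conditioned on the complement of $G$. Since $y$ is best in the ball, $\ip{u-v,y}=R\norm{u-v}_*$.
\item These two properties turn every inequality in the lower bound into an equality.
\end{enumerate}

\parag{Theorems~\ref{thm:stab} and~\ref{thm:lip} -- proof overview.}
As in \cite{SV19}, general stability is a consequence of short dual solutions. They give a modulus of continuity for $g$, and the strong concavity of entropy transfers it to distributions. For a homogeneous real stable prior, the covariance matrix of each $q^y$ is a graph Laplacian. This standard consequence of negative dependence \cite{BBL09} is also used by Anari, Haqi and Ma \cite{AHM26} in their study of max-entropy rounding on the hypersimplex. We combine it with integrality, which bounds the absolute deviation of a coordinate sum by twice its variance. The usual bound by the standard deviation would cost a square root.

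\parag{Theorem~\ref{thm:stablower} -- proof overview.}
Facet complexity does not restrict the lattice points placed inside $P$. We place a configuration of thickness $\eta=2^{-\Theta(m)}$ near the apex of a pyramid, and choose dual vectors under which the base has negligible mass. A bounded tilt in the thin direction changes the probabilities by about $\eta$ and the mean by about $\eta^2$.

\section{Proof of the exact bit complexity formula}\label{sec:exact}

For $R\ge0$, define the worst-case gap
\[
\Gamma(R):=\sup_{\theta\in P}\Big(\min_{\norm y\le R}h_\theta(y)-g(\theta)\Big),
\]
so that $R_\eps=\inf\{R\ge0:\Gamma(R)\le\eps\}$. For nonempty $A\subseteq\cF$, put $Z_A(y):=\sum_{\alpha\in A}p_\alpha e^{\ip{\alpha,y}}$. Let $q_A^y$ be $q^y$ conditioned on $A$, let $\theta_A^y$ be its mean, and write $\theta^y:=\theta^y_\cF$. Let $V_A$ be the linear span of $A-A$.

\begin{theorem}[The worst-case gap]\label{thm:gap}
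For every $R\ge0$,
\begin{equation}\label{eq:gap}
\Gamma(R)=\max_{(G,u,v)}\log\Big(1+e^{D(G,u,v)-R\norm{u-v}_*}\Big).
\end{equation}
Moreover, there are a maximizing split $(G,u,v)$ and a vector $y$ with $\norm y\le R$ such that, with $t:=q^y(\cF\setminus G)\in(0,1)$,
\begin{equation}\label{eq:certificate}
\Gamma(R)=-\log(1-t),\qquad u-\theta^y=t\,(u-v),\qquad\ip{u-v,y}=R\norm{u-v}_* .
\end{equation}
\end{theorem}

We use one textbook fact about finite exponential families and one elementary lemma.

\begin{fact}[{see \cite[Chapter 3]{WJ08}}]\label{fact:exp}
The gradient of $\log Z_A$ at $y$ is $\theta_A^y$. Its Hessian is the covariance matrix of $q_A^y$, whose kernel is $V_A^\perp$. The distribution $q_A^y$ depends only on the orthogonal projection of $y$ onto $V_A$. The map $y\mapsto\theta_A^y$ is a diffeomorphism from $V_A$ onto the relative interior of $\conv(A)$.
\end{fact}

\begin{lemma}[Properties of the entropy function]\label{lem:basic}
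Let $A\subseteq\cF$ be nonempty and let $\theta\in\conv(A)$.
\begin{enumerate}[noitemsep]
\item For all $y$, $\log Z_A(y)\ge g_A(\theta)+\ip{\theta,y}$, with equality if $\theta=\theta_A^y$.
\item $\log\min_{\alpha\in A}p_\alpha\le g_A(\theta)\le\log\sum_{\alpha\in A}p_\alpha$.
\item If $G$ is a nonempty face of $P$, then $g=g_{\cF\cap G}$ on $G$.
\item The function $g$ is lower semicontinuous on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every distribution $q$ on $A$ with mean $\theta$ satisfies
\[
\log Z_A(y)=H(q)+\ip{\theta,y}+\KL(q,q_A^y).
\]
This gives part 1, and taking $y=0$ gives the upper bound in part 2. The lower bound in part 2 holds because Shannon entropy is nonnegative. Part 3 holds because a distribution with mean in $G$ is supported in $G$.

For part 4, fix $\theta\in P$. As $P$ is a polytope, there is $r>0$ such that $\theta+r(\theta'-\theta)/\norm{\theta'-\theta}_2\in P$ for all $\theta'\in P\setminus\{\theta\}$. The function $g$ is concave because $H$ is. So if $s:=\norm{\theta'-\theta}_2/r\le1$, then $g(\theta')\ge(1-s)g(\theta)+s\log\min_\alpha p_\alpha$. The right side tends to $g(\theta)$ as $\theta'\to\theta$.
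\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take any split $(G,u,v)$ and put $A:=\cF\cap G$ and $B:=\cF\setminus G$. By parts 1 and 3 of Lemma~\ref{lem:basic}, every $y$ with $\norm y\le R$ satisfies
\begin{align}
h_u(y)-g(u)&=\log\big(Z_A(y)+Z_B(y)\big)-\ip{u,y}-g(u)\notag\\
&\ge\log\big(e^{g(u)+\ip{u,y}}+e^{g_B(v)+\ip{v,y}}\big)-\ip{u,y}-g(u)\label{eq:first}\\
&=\log\big(1+e^{D(G,u,v)-\ip{u-v,y}}\big)\notag\\
&\ge\log\big(1+e^{D(G,u,v)-R\norm{u-v}_*}\big).\label{eq:second}
\end{align}
Hence $\Gamma(R)$ is at least the value of every split in \eqref{eq:gap}. Splits exist because $|\cF|\ge2$, so in particular $\Gamma(R)>0$.

We now find a split that attains $\Gamma(R)$. The function $\psi(\theta):=\min_{\norm y\le R}h_\theta(y)$ is $R$-Lipschitz with respect to $\norm\cdot_*$. By part 4 of the lemma, $\psi-g$ is upper semicontinuous, so it attains its maximum $\Gamma(R)$ at some $u\in P$. Let $y$ minimize $h_u$ over the ball of radius $R$. Let $G$ be the face that contains $u$ in its relative interior, allowing $G=P$ for the moment, and define $A$ and $B$ as above.

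\parag{Step (a): $u=\theta_A^y$.}
By Fact~\ref{fact:exp} there is $z$ with $\theta_A^z=u$. It suffices to prove that $y-z\perp V_A$. Fix $d\in V_A$. For small $s>0$ the point $u+sd$ lies in $G$. Let $y_s$ minimize $h_{u+sd}$ over the ball. Then
\[
\psi(u+sd)=h_u(y_s)-s\ip{d,y_s}\ge\psi(u)-s\ip{d,y_s}.
\]
On the other hand, parts 1 and 3 of the lemma give
\[
g(u+sd)\le\log Z_A(z)-\ip{u+sd,z}=g(u)-s\ip{d,z}.
\]
Subtracting, and using that $u$ maximizes $\psi-g$, we obtain $\ip{d,z-y_s}\le0$.

Choose a sequence $s\to0$ along which $y_s$ converges, say to $y'$. Then $\ip{d,z-y'}\le0$, and by continuity $y'$ minimizes $h_u$ over the ball. The convex function $h_u$ is therefore constant on the segment from $y$ to $y'$. So $y-y'$ lies in the kernel of its Hessian, which is $V_\cF^\perp\subseteq V_A^\perp$. It follows that $\ip{d,z-y}\le0$. Since $d\in V_A$ was arbitrary, $y-z\perp V_A$.

We now have $\log Z_A(y)=g(u)+\ip{u,y}$, and consequently
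\begin{equation}\label{eq:mass}
\Gamma(R)=h_u(y)-g(u)=\log\frac{Z_\cF(y)}{Z_A(y)}=-\log(1-t),\qquad t:=q^y(B).
\end{equation}
Since $\Gamma(R)>0$, the set $B$ is nonempty, the face $G$ is proper, and $0<t<1$.

\parag{Step (b): alignment.}
Put $v:=\theta_B^y$, so that $(G,u,v)$ is a split. By step (a), $\theta^y=(1-t)u+tv$, and hence
\[
-\nabla h_u(y)=u-\theta^y=t\,(u-v).
\]
The first-order optimality condition for $y$ says that $y$ maximizes $\ip{-\nabla h_u(y),\cdot}$ over the ball. As $t>0$, this means that $\ip{u-v,y}=R\norm{u-v}_*$. Together with \eqref{eq:mass}, this proves \eqref{eq:certificate}.

\parag{Step (c): equality.}
For this split and this $y$, inequality \eqref{eq:first} is an equality because $u=\theta_A^y$ and $v=\theta_B^y$. Inequality \eqref{eq:second} is an equality by step (b). The left side of the chain is $\Gamma(R)$, which proves \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
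By \eqref{eq:gap}, $\Gamma(R)\le\eps$ holds if and only if every split satisfies
\[
D(G,u,v)-R\norm{u-v}_*\le\log(e^\eps-1).
\]
The least such $R\ge0$ is the supremum of the ratios in the theorem, which is finite because gains are bounded and lengths are at least $\Phi$. If $R_\eps=0$, every split attains the supremum. Otherwise $\Gamma(R_\eps)=\eps$, because \eqref{eq:gap} shows that $\Gamma$ is Lipschitz. A split that attains \eqref{eq:gap} at $R=R_\eps$ then attains the supremum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facial}]
Part 2 of Lemma~\ref{lem:basic} gives $|D(G,u,v)|\le\log\beta$ for every split. Also $\eps\le e^\eps-1\le2\eps$ for $\eps\in(0,1]$. The upper bound in \eqref{eq:twosided} now follows from Theorem~\ref{thm:exact}, since all lengths are at least $\Phi$. The lower bound follows by choosing a split $(G,u,v)$ of length $\Phi$.

For part 1, take the same split, and set $p=e^{-L}$ on $\cF\cap G$ and $p=e^{L}$ elsewhere. By Lemma~\ref{lem:basic}, its gain is at least $2L-\log|\cF|\ge L$.

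For part 2, let $(G,u,v)$ be any split. The face $G$ is the intersection of the facets containing it. Choose such facets one at a time, each lowering the dimension of the current intersection. This gives $G=G_1\cap\dots\cap G_k$ with $k\le\dim P$. Let $a_j\in V_\cF$ be the outer unit normal of $G_j$, and let $a:=\sum_ja_j$. For $\alpha\in\cF\setminus G$, all the numbers $\ip{a_j,u-\alpha}$ are nonnegative and one of them is at least $\varphi$. Averaging over $\alpha$ gives $\varphi\le\ip{a,u-v}\le k\norm{u-v}_2$, so $1/\Phi\le\dim(P)/\varphi$.

Finally, as observed in \cite{BLNW20}, an integer point off a facet has slack at least $1$ in an integer inequality that defines the facet. Hence $\varphi\ge1/(\sqrt m\,M)$ for integer supports.
\end{proof}

\section{Proofs of the stability upper bounds}\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Write $q_i:=q^{\theta_i}$, $\bar q:=(q_1+q_2)/2$ and $\bar\theta:=(\theta_1+\theta_2)/2$. Let $y_i$ be $\eps$-optimal for $\theta_i$ with $\norm{y_i}\le R_\eps$. Since $\bar q$ has mean $\bar\theta$, for $i=1,2$ we have
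\[
H(\bar q)\le h_{\bar\theta}(y_i)=h_{\theta_i}(y_i)+\ip{\theta_i-\bar\theta,y_i}\le H(q_i)+\eps+R_\eps\delta/2 .
\]
Pinsker's inequality now gives
\[
\tfrac18\norm{q_1-q_2}_1^2\le\tfrac12\KL(q_1,\bar q)+\tfrac12\KL(q_2,\bar q)
=H(\bar q)-\tfrac12H(q_1)-\tfrac12H(q_2)\le\eps+R_\eps\delta/2 .
\]
For the second claim, take $\eps=t$ and apply \eqref{eq:twosided}.
\end{proof}

For Theorem~\ref{thm:lip} we need the following known property of real stable polynomials (see \cite{Branden07,BBL09}). We include a proof because it is often stated only in the multiaffine case.

\begin{lemma}[Negative correlation]\label{lem:neg}
If $f=\sum_\alpha p_\alpha x^\alpha$ is real stable and $X\sim q^y$, then $\operatorname{Cov}(X_i,X_j)\le0$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Put $x:=(e^{y_1},\dots,e^{y_m})$. The covariance equals $x_ix_j\,\partial_j(\partial_if/f)(x)$. Suppose that all coordinates of $z$ have positive imaginary part. As a polynomial in its $i$th variable, with the others fixed as in $z$, the polynomial $f$ has all its roots $\rho$ in the closed lower half-plane. Therefore $\operatorname{Im}(\partial_if/f)(z)=\sum_\rho\operatorname{Im}\frac1{z_i-\rho}\le0$. Since $f(x)>0$, this inequality extends by continuity to $z=x+\sqrt{-1}\,s\,e_j$ for small $s>0$. Dividing by $s$ and letting $s\to0$ gives $\partial_j(\partial_if/f)(x)\le0$.
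\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Suppose first that $f$ is homogeneous. The map $\theta\mapsto q^\theta$ is continuous by Theorem~\ref{thm:stab}, so we may assume that $\theta_1$ and $\theta_2$ lie in the relative interior of $P$. By Fact~\ref{fact:exp} there is a smooth curve $y(s)$, $s\in[0,1]$, with $\theta^{y(s)}=\theta_1+s(\theta_2-\theta_1)$. The curve $q^{y(s)}$ joins $q^{\theta_1}$ to $q^{\theta_2}$, and we bound its speed.

Fix $s$ and put $w:=y'(s)$. Let $X\sim q^{y(s)}$ have covariance matrix $\Sigma$. Differentiation gives
\[
\Sigma w=\theta_2-\theta_1,\qquad\Big\lVert\frac{d}{ds}q^{y(s)}\Big\rVert_1=\E\,|\ip{X-\E X,w}| .
\]
Since $\sum_iX_i$ is constant, the rows of $\Sigma$ sum to zero. By Lemma~\ref{lem:neg}, $c_{ij}:=-\Sigma_{ij}\ge0$ for $i\ne j$. Relabel the coordinates so that $w_1\ge\dots\ge w_m$, and let $Y_k:=X_1+\dots+X_k$. Summation by parts gives
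\[
\ip{X-\E X,w}=\sum_{k=1}^{m-1}(w_k-w_{k+1})(Y_k-\E Y_k).
\]
Let $Y_k'$ be an independent copy of $Y_k$. As $Y_k-Y_k'$ is an integer,
\[
\E|Y_k-\E Y_k|\le\E|Y_k-Y_k'|\le\E(Y_k-Y_k')^2=2\Var(Y_k)=2\sum_{i\le k<j}c_{ij}.
\]
For $i\le k<j$ we have $w_k-w_{k+1}\le w_i-w_j$. Hence
\[
(w_k-w_{k+1})\,\E|Y_k-\E Y_k|\le2\sum_{i\le k<j}c_{ij}(w_i-w_j)=2\sum_{i\le k}(\Sigma w)_i\le\norm{\theta_2-\theta_1}_1 .
\]
The last step uses that the coordinates of $\theta_2-\theta_1$ sum to zero. Summing over $k$ and integrating over $s$ proves the bound with constant $m-1$.

In general, the homogenization of a real stable polynomial with nonnegative coefficients is real stable \cite[Theorem 4.5]{BBL09}. Homogenizing appends the coordinate $\deg f-\sum_i\alpha_i$ to each $\alpha$. This leaves the max-entropy distributions unchanged and at most doubles the $\ell_1$ distance between marginals. The homogeneous case in $m+1$ variables then gives the constant $2m$.
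\end{proof}

\section{Proof of the stability lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:stablower}]
Let $k:=m-1\ge2$ and $N:=4k$. In $\Z^k$, define $b_i:=e_i-2e_{i+1}$ for $i<k$, and $b_k:=e_k$. Set
\[
\cF:=\{0\}\ \cup\ \{(\pm b_i,3):1\le i\le k\}\ \cup\ \{(\pm Ne_i,N):1\le i\le k\}.
\]
Since $\norm{b_i}_1\le3$, the convex hull is the pyramid $P=\{(x,s):\norm x_1\le s\le N\}$. Its defining inequalities have normals in $\{-1,0,1\}^m$.

Put $c_i:=2^{i-1}4^{-k}$. As $c_i=2c_{i-1}$ for $i\ge2$, we have
\begin{equation}\label{eq:telescope}
\sum_{i=1}^kc_ib_i=4^{-k}e_1 .
\end{equation}
Define $w\in\R^k$ by $w_i:=\sum_{j\ge i}2^{j-i}\operatorname{arsinh}(c_j)$. Then $\sinh\ip{w,b_i}=c_i$ for all $i$, and $0<w_i\le\sum_{j=1}^k4^{j-1-k}<1/3$.

Let $y_1:=(w,-2)$ and $y_2:=(-w,-2)$, and put $\theta_j:=\theta^{y_j}$. Then $q^{\theta_j}=q^{y_j}$. The reflection $(x,s)\mapsto(-x,s)$ preserves $\cF$ and exchanges these two distributions. They therefore have the same normalizing constant $Z$, and $\theta_1-\theta_2=(2\mu,0)$, where $\mu$ consists of the first $k$ coordinates of $\theta_1$. The origin has weight $1$, and every other point has weight $e^{\ip{\alpha,y_1}}\le1$. So $1\le Z\le4m$.

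By \eqref{eq:telescope},
\[
Z\mu=2e^{-6}\sum_ic_ib_i+\rho=2e^{-6}4^{-k}e_1+\rho,\qquad\text{where }\ \rho_i:=2Ne^{-2N}\sinh(Nw_i).
\]
Each $\rho_i$ lies in $[0,Ne^{-5N/3}]$. Hence $\norm\rho_1\le4k^2e^{-20k/3}\le e^{-6}4^{-k}$ for $k\ge2$. It follows that $\delta=2\norm\mu_1$ satisfies
\[
\frac{4e^{-6}4^{-k}}Z\le\delta\le\frac{6e^{-6}4^{-k}}Z,
\]
so $\delta=2^{-\Theta(m)}$.

At each of the two points $(\pm b_k,3)$, the two distributions differ by $2e^{-6}c_k/Z=e^{-6}2^{-k}/Z$. Therefore
\[
\norm{q^{\theta_1}-q^{\theta_2}}_1^2\ge\frac{4e^{-12}4^{-k}}{Z^2}\ge\frac{2e^{-6}}{3Z}\,\delta\ge\frac{\delta}{6e^6m}\ge\frac\delta{2500\,m}.\qedhere
\]
\end{proof}

\section{Applications to combinatorial supports}\label{sec:applications}

In this section $\norm\cdot=\norm\cdot_\infty$, so lengths of splits are measured in $\ell_1$. We write $x(S):=\sum_{i\in S}x_i$, and $\one_S$ for the indicator vector of $S$.

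\subsection{Bounds from exposing vectors}

The following simple criterion bounds $\Phi$. Pe\~na and Wirth \cite{PW26} develop bounds of this type systematically, including bounds for the Birkhoff polytope and other simplex-like polytopes.

\begin{lemma}[Exposing vectors]\label{lem:expose}
Suppose that for every proper face $G$ there is a vector $a$ with $\norm a\le K$ such that $\ip{a,u-\alpha}\ge1$ for all $u\in G$ and $\alpha\in\cF\setminus G$. Then $1/\Phi\le K$, and so $R_\eps\le K\log(\beta/\eps)$ for $\eps\in(0,1]$.
\end{lemma}

\begin{proof}
Every split satisfies $1\le\ip{a,u-v}\le K\norm{u-v}_*$. Now apply Theorem~\ref{thm:facial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}, parts 1--3]
Suppose that a face is obtained by making some valid inequalities tight, and that these have integer slacks on $\cF$. Then the sum of their outer normals can serve as $a$ in Lemma~\ref{lem:expose}. It remains to bound this sum in each case.

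\parag{Part 1.} Every face is obtained by fixing some coordinates to $0$ or $1$. So $a\in\{-1,0,1\}^m$ and $K=1$.

\parag{Part 2.} Every face of the perfect matching polytope is obtained by setting some edge variables to zero and making the odd-cut inequalities of a laminar family tight (see, e.g., \cite[Section 2]{ST17}). Singletons can be omitted, since their cuts are always tight. A laminar family of sets of size at least two on $n$ vertices has at most $n-1$ members. Each edge thus occurs in at most $n$ of the chosen inequalities, and $K=n$.

\parag{Part 3.} Let $r$ be the rank function. Every proper face has the form $\{x\in P:x(S_j)=r(S_j)\text{ for all }j\}$ for a chain $S_1\subset\dots\subset S_k$ (see, e.g., \cite[Section 3.3]{Fujishige05}). Put $S_0:=\emptyset$. If $r(S_j)=r(S_{j-1})$, then the equation for $S_j$ follows from the one for $S_{j-1}$, because $x\ge0$. After deleting these sets, the remaining ranks are distinct positive integers, so at most $n$ sets remain. The coordinate sum is constant on $P$, so we may use the normals $\one_{S_j}-\frac12\one_{[m]}$. This gives $K=n/2$.
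\end{proof}

\subsection{Matroids: removing the dependence on the number of bases}

Here we use the description \eqref{eq:certificate} of the worst marginal. Greedy and exchange arguments were used earlier to bound dual solutions for spanning trees \cite{AGMGS10} and for matroids and jump systems \cite{AO17}, and the exchange step below is in their spirit.

\begin{proof}[Proof of Theorem~\ref{thm:comb}, part 4]
Let $\gamma:=\ell+\log(2n^3m/\eps)$ and $R:=(n+1)\gamma$. Take $G,u,v,y,t$ as in \eqref{eq:certificate}. It suffices to show that $t\le\eps/2$, since then $\Gamma(R)=-\log(1-t)\le\eps$.

Let $T^\star$ be a basis of maximum $y$-weight. The $n$ numbers $y_i$, $i\in T^\star$, divide $[-R,R]$ into at most $n+1$ intervals. So some open interval $(c-\gamma,c+\gamma)\subseteq[-R,R]$ contains none of them. Put $S:=\{i:y_i>c\}$ and $I:=T^\star\cap S$. By the greedy property, $|I|=r(S)$. By the choice of $c$, $y_i\ge c+\gamma$ for all $i\in I$. We estimate $r(S)-\theta^y(S)$ from both sides.

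\parag{Lower estimate.} The identity $\ip{u-v,y}=R\norm{u-v}_1$ forces $y_i=R$ when $u_i>v_i$, and $y_i=-R$ when $u_i<v_i$. Thus $S$ contains all positive coordinates of $u-v$ and no negative ones. The coordinates of $u-v$ sum to zero, and $\Phi\ge2/n$ by the proof of part 3. Hence
\[
r(S)-\theta^y(S)\ge u(S)-\theta^y(S)=\frac t2\norm{u-v}_1\ge\frac tn .
\]

\parag{Upper estimate.} Call a basis $T$ {\em deficient} if $|T\cap S|<r(S)$. For such a basis there is $i\in I\setminus T$ for which $(T\cap S)+i$ is independent. The circuit in $T+i$ then contains some $j\in T\setminus S$, and $T':=T+i-j$ is a basis. Since $y_i-y_j\ge\gamma$, we have $q^y_T\le e^{\ell-\gamma}q^y_{T'}$. Each basis $T'$ arises in this way from at most $nm$ bases $T$. So the deficient bases have total probability at most $nm\,e^{\ell-\gamma}$ under $q^y$, and
\[
r(S)-\theta^y(S)\le n^2m\,e^{\ell-\gamma}.
\]
The two estimates give $t\le n^3m\,e^{\ell-\gamma}=\eps/2$.
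\end{proof}

\begin{thebibliography}{99}

\bibitem{ANN26} M.~R. Aminian, R.~Niazadeh and P.~Nuti. Stationary online contention resolution schemes: theory and applications to Bayesian online resource allocation. arXiv:2603.21532, 2026.

\bibitem{AHM26} N.~Anari, A.~Haqi and E.~Ma. On rounding on the hypersimplex. arXiv:2606.00996, 2026.

\bibitem{AO17} N.~Anari and S.~Oveis Gharan. A generalization of permanent inequalities and applications in counting and optimization. In {\em STOC}, 2017.

\bibitem{AGMGS10} A.~Asadpour, M.~X. Goemans, A.~Madry, S.~Oveis Gharan and A.~Saberi. An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. In {\em SODA}, 2010.

\bibitem{Ay02} N.~Ay. An information-geometric approach to a theory of pragmatic structuring. {\em Annals of Probability}, 30, 2002.

\bibitem{BBL09} J.~Borcea, P.~Br\"and\'en and T.~M. Liggett. Negative dependence and the geometry of polynomials. {\em Journal of the AMS}, 22, 2009.

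\bibitem{Branden07} P.~Br\"and\'en. Polynomials with the half-plane property and matroid theory. {\em Advances in Mathematics}, 216, 2007.

\bibitem{BLNW20} P.~B\"urgisser, Y.~Li, H.~Nieuwboer and M.~Walter. Interior-point methods for unconstrained geometric programming and scaling problems. arXiv:2008.12110, 2020.

\bibitem{FR21} C.~Franks and P.~Reichenbach. Barriers for recent methods in geodesic optimization. In {\em CCC}, 2021. arXiv:2102.06652.

\bibitem{Fujishige05} S.~Fujishige. {\em Submodular Functions and Optimization}. Second edition, Elsevier, 2005.

\bibitem{LJ15} S.~Lacoste-Julien and M.~Jaggi. On the global linear convergence of Frank--Wolfe optimization variants. In {\em NIPS}, 2015.

\bibitem{LZ26} J.~Leake and Z.~Zhang. Bounding and approximating Kostka numbers. arXiv:2611.14322, 2026.

\bibitem{Matus07} F.~Mat\'u\v s. Optimality conditions for maximizers of the information divergence from an exponential family. {\em Kybernetika}, 43, 2007.

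\bibitem{PR19} J.~Pe\~na and D.~Rodr\'iguez. Polytope conditioning and linear convergence of the Frank--Wolfe algorithm. {\em Mathematics of Operations Research}, 44, 2019. arXiv:1512.06142.

\bibitem{PW26} J.~Pe\~na and E.~Wirth. Calculus of the facial distance. arXiv:2608.28971, 2026.

\bibitem{Rauh11} J.~Rauh. Finding the maximizers of the information divergence from an exponential family. {\em IEEE Transactions on Information Theory}, 57, 2011. arXiv:0912.4660.

\bibitem{SinghV14} M.~Singh and N.~K. Vishnoi. Entropy, optimization and counting. In {\em STOC}, 2014. arXiv:1304.8108.

\bibitem{SV19} D.~Straszak and N.~K. Vishnoi. Maximum entropy distributions: bit complexity and stability. In {\em COLT}, PMLR 99:2861--2891, 2019. Theorem numbers refer to arXiv:1711.02036.

\bibitem{ST17} O.~Svensson and J.~Tarnawski. The matching problem in general graphs is in quasi-NC. In {\em FOCS}, 2017.

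\bibitem{WJ08} M.~J. Wainwright and M.~I. Jordan. Graphical models, exponential families, and variational inference. {\em Foundations and Trends in Machine Learning}, 1, 2008.

\end{thebibliography}

\appendix

\section{Examples comparing the bounds}\label{sec:examples}

Throughout, $p\equiv1$ and $m\ge2$.

\parag{The facial distance can save a factor of order $m$.}
Let $\cF=\{\pm e_1,\dots,\pm e_m\}$, with the Euclidean norm. The facet gap is $2/\sqrt m$, so the coefficient in \eqref{eq:BLNW} is $m^{3/2}/2$. For a proper face $G$, let $a$ be the sum of its vertices. Then $\ip{a,\cdot}$ equals $1$ on $G$ and is at most $0$ on $\cF\setminus G$. Lemma~\ref{lem:expose}, whose proof is valid in any norm, gives $1/\Phi\le\sqrt m$.

\parag{The exact value can save an arbitrarily large factor.}
Use the $\ell_\infty$ norm, and let $C:=\{\pm1\}^{m-1}\times\{0,1\}$. For the support $C$ the problem separates over coordinates. Applying \eqref{eq:gap} to each coordinate shows that the worst-case gap is
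\[
(m-1)\log(1+e^{-2R})+\log(1+e^{-R})\le me^{-R}.
\]
Now let $\cF:=C\cup\{\eta e_m\}$ with $0<\eta<1$. The convex hull is unchanged, and $g\ge g_C$. Moreover $e^{\eta y_m}\le1+e^{y_m}\le2^{1-m}Z_C(y)$ for every $y$. Hence $\Gamma(R)\le me^{-R}+2^{1-m}$ for the support $\cF$. For $2^{2-m}\le\eps\le1$ this gives $R_\eps\le\log(2m/\eps)$, and thus Euclidean radius at most $\sqrt m\log(2m/\eps)$, whatever the value of $\eta$. In contrast $\varphi\le\eta$, so the right side of \eqref{eq:BLNW} tends to infinity as $\eta\to0$. Theorem~\ref{thm:exact} disregards the short splits of this support because their gain is very negative.

\parag{The coefficient $m^{3/2}M$ is optimal in terms of $m$ and $M$.}
Let $M$ be a positive integer, and let $U$ be the lower triangular $m\times m$ matrix with $1$ on the diagonal and $M$ everywhere below it. Then $\cF:=U^{-1}\{0,1\}^m$ is a subset of $\Z^m$, and $P=\{x:Ux\in[0,1]^m\}$ has unary facet complexity at most $M$. Take the vertex $\theta=0$, where $g(0)=0$, and write $y=-U^\top z$. Then $h_0(y)=\sum_i\log(1+e^{-z_i})$. If $h_0(y)\le\eps<1/2$, then $z_i\ge\log\frac1{2\eps}$ for every $i$. Therefore $|y_j|\ge(m-j)M\log\frac1{2\eps}$ for every $j$, and
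\[
\norm y_2=\Omega\Big(m^{3/2}M\log\frac1{2\eps}\Big).
\]

\end{document}
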